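\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scN}{\mathscr{N}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sU}{\mathcal{U}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\crd}{crd}
\DeclareMathOperator{\rad}{rad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Traveling Salesman Theorem\\ for Jordan Arcs in Hilbert Space}
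\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The traveling salesman theorem for Jordan arcs says that the length of an arc minus the distance between its endpoints is comparable to a multi-scale sum of squared beta numbers. It is due to Bishop in $\R^n$ and to Krandel in Hilbert space. We give a short, self-contained proof of both inequalities in Hilbert space. The proof follows two quantities across scales: the length of the arc as it is gradually straightened, and its Hausdorff content. It also shows that the beta sum of any continuum is comparable to its Hausdorff measure minus its diameter. This contains the necessary half of Schul's traveling salesman theorem and answers a question of Krandel.
\end{abstract}

\tableofcontents

\section{Introduction}

Can the length of a curve be read off from how well it is approximated by lines at each location and scale? Jones \cite{Jo90} showed that in the plane it can, up to a constant factor, as part of his solution of the \textit{Analyst's Traveling Salesman Problem}. His theorem was carried to $\R^n$ by Okikiolu \cite{Ok92} and to Hilbert space by Schul \cite{Sc07}. Gaps in the necessary half of Schul's proof were later repaired by Badger and McCurdy \cite{BM23a}, \cite{BM23b} and by Krandel \cite{Kr21}.

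An estimate up to a constant factor says little about a curve which is nearly straight. Bishop \cite{Bi22} found that for a Jordan arc in $\R^n$, Jones' sum actually measures the length in excess of the chord. Krandel \cite{Kr21} proved the same in Hilbert space. His upper bound for the sum uses Schul's filtrations, cores, and geometric martingales, together with an auxiliary measure that records where the arc turns back. His lower bound uses Voronoi cells and a separate analysis of the two ends of the arc.

The purpose of this paper is to prove Krandel's theorem without any of these constructions. The only fact we quote for it is that the Hausdorff measure of the image of a path is at most the length of the path, with equality if the path is injective.

\subsection{Overview}

Throughout, $H\neq\{0\}$ is a real Hilbert space and balls are closed. A ball $Q$ has center $x_Q$ and radius $\rad(Q)$, and $\lambda Q:=B(x_Q,\lambda\rad(Q))$. We write $a\lesssim b$ if $a\leq Cb$ for an absolute constant $C$, and $a\lesssim_A b$ if $C$ may depend on $A$.

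\begin{defn}[\textit{Beta numbers}]
For a set $E\subseteq H$ and a ball $Q$ centered on $E$, put
\[
 \beta_E(Q):=\frac{1}{\diam(Q)}\,\inf_{L}\,\sup_{y\in E\cap Q}\dist(y,L),
\]
the infimum being taken over affine lines $L\subseteq H$.
\end{defn}

\begin{defn}[\textit{Paths and Jordan arcs}]
A \textit{path} is a continuous map $\gamma:[0,1]\to H$ of finite length $\ell(\gamma)$. Its length over an interval $I$ is $\ell(\gamma,I)$, and its \textit{chord length} is $\crd(\gamma):=|\gamma(1)-\gamma(0)|$. A \textit{Jordan arc} $\Gamma$ is the image of an injective path $\gamma$. In this case we write $\ell(\Gamma):=\ell(\gamma)=\sH^1(\Gamma)$ and $\crd(\Gamma):=\crd(\gamma)$.
\end{defn}

\begin{defn}[\textit{Multiresolution families}]
Let $E\subseteq H$ be compact, $A\geq1$, and $n_0\in\Z\cup\{-\infty\}$. For each integer $n\geq n_0$, let $X_n\subseteq E$ be a set whose points are at mutual distance at least $2^{-n}$. Then
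\[
 \scH:=\{B(x,A2^{-n}) : x\in X_n,\ n\geq n_0\}
\]
is a \textit{partial multiresolution family} for $E$ with \textit{inflation factor} $A$. It is a \textit{multiresolution family} if also $E\subseteq\bigcup_{x\in X_n}B(x,2^{-n})$ for each $n$. The sets $X_n$ are finite by compactness. We do not require them to be nested.
\end{defn}

We prove the following two theorems. The main theorems of \cite{Kr21} are Theorem \ref{t:A} for Jordan arcs and $A>200$, and Theorem \ref{t:B} for $A>30$, each with an unspecified constant depending on $A$.

\begin{maintheorem}\label{t:A}
Let $\gamma$ be a path in $H$ with image $\Gamma$. If $\scH$ is a partial multiresolution family for $\Gamma$ with inflation factor $A\geq1$, then
\[
 \sum_{Q\in\scH}\beta_\Gamma(Q)^2\diam(Q)\lesssim A^2\log(2A)\,\bigl(\ell(\gamma)-\crd(\gamma)\bigr).
\]
\end{maintheorem}

\begin{maintheorem}\label{t:B}
Let $\Gamma\subseteq H$ be a Jordan arc. If $\scH$ is a multiresolution family for $\Gamma$ with inflation factor $A\geq5$ and $2^{-n_0}\geq\frac14\diam(\Gamma)$, then
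\[
 \ell(\Gamma)-\crd(\Gamma)\leq 320A\sum_{Q\in\scH}\beta_\Gamma(Q)^2\diam(Q).
\]
\end{maintheorem}

\begin{remark}[The starting scale]
The condition on $n_0$ in Theorem \ref{t:B} is implicit in \cite{Kr21}, where the proof normalizes $\diam(\Gamma)=1$ and starts from $X_0$. Some such condition is necessary. For a semicircle, the beta sum converges by Theorem \ref{t:A}, so its tails tend to zero while the left-hand side stays fixed.
\end{remark}

Since injectivity plays almost no part in the proofs, we also obtain a statement for all continua.

\begin{maincor}\label{c:C}
Let $\Sigma\subseteq H$ be compact and connected. Every partial multiresolution family $\scH$ for $\Sigma$ with inflation factor $A\geq 1$ satisfies
\[
 \sum_{Q\in\scH}\beta_\Sigma(Q)^2\diam(Q)\lesssim_A\sH^1(\Sigma)-\diam(\Sigma).
\]
The reverse inequality holds if $\scH$ is a multiresolution family with $A\geq5$ and $2^{-n_0}\geq\frac14\diam(\Sigma)$.
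\end{maincor}

The first inequality contains Schul's necessary condition, whose proof is the other goal of \cite{Kr21}. It also bounds the beta sum of the image $\Gamma$ of any path $\gamma$ by a multiple of $\sH^1(\Gamma)-\crd(\gamma)$. This was left open at the end of Section 1.1 of \cite{Kr21}.

To prove Theorem \ref{t:A}, we divide the balls into two families. In Section \ref{s:nonflat} we shorten the path by replacing subarcs with chords, working from small scales to large. The length removed pays for the balls which are not crossed by an almost flat arc. In each remaining ball the curve has more Hausdorff content than the diameter of the ball, so a fine cover of the curve becomes cheaper when its sets in that ball are merged. In Section \ref{s:flat} this saving pays for the second family. Both the length and the content stay between $\crd(\gamma)$ and $\ell(\gamma)$, so subtracting the chord requires no further argument. In Section \ref{s:B} we prove Theorem \ref{t:B} by splitting the sets of a cover instead of merging them.

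\subsection{Related Results}

\subsubsection{Earlier traveling salesman arguments}
Several of our ingredients come from the earlier proofs. The division of balls according to the presence of an almost flat arc goes back to Okikiolu \cite{Ok92} and Schul \cite{Sc07}. So does the summation of distances to chords by telescoping lengths and applying the Cauchy--Schwarz inequality across scales. From Schul we also take the devices of skipping $J$ scales at a time and of sorting balls by $\beta\simeq2^{-k}$ at the cost of a factor $k$. Small disjoint balls around net points are used in \cite{BM23a}, \cite{BM23b}.

Those proofs arrange arcs of the original curve into nested filtrations. We avoid this step by changing the curve at each scale and choosing the next arcs on the changed curve. Repeatedly replacing subarcs by chords is a form of Birkhoff's curve shortening \cite{Bi17}.

For Theorem \ref{t:B}, the idea of cutting sets by hyperplanes and following the sum of their diameters is that of Bishop and Peres \cite[Section 10.5]{BP17} and Bishop \cite{Bi22}. The separate treatment of flat and non-flat net points follows \cite{Kr21}. By working with the infimum over all covers, we do not have to construct particular covers or control their overlaps.

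\subsubsection{Density estimates for Hausdorff content}
The merging argument in Lemma \ref{l:merge} is a quantitative form of the one behind the classical upper density bound for Hausdorff measure (see \cite[Theorem 6.2]{Ma95}). The result closest to Section \ref{s:flat} is due to Azzam \cite{Az22}. Generalizing Schul, he bounded the sum of the radii of the balls with a definite surplus of content by the Hausdorff measure, in any doubling metric space. We need such an estimate without doubling, with explicit dependence on the surplus, and with the chord subtracted, and we prove it directly.

\subsection{Preliminaries}

\subsubsection{Hausdorff content}
For $\delta>0$ and $E\subseteq H$, let
\[
 \sH^1_\delta(E):=\inf\Bigl\{\sum_{U\in\sU}\diam(U) : \sU\text{ is a countable cover of $E$ by sets of diameter}\leq\delta\Bigr\}.
\]
This quantity increases to $\sH^1(E)$ as $\delta\downarrow0$. It is monotone and countably subadditive in $E$. It is additive over finitely many sets at mutual distance greater than $\delta$, since no covering set can meet two of them.

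\begin{lem}\label{l:connected}
Let $K\subseteq H$ be connected and $\delta>0$. If $y\in K$ and $K\not\subseteq B(y,s)$, then $\sH^1_\delta(K\cap B(y,s))\geq s$. In particular, $\sH^1_\delta(K)\geq\diam(K)$.
\end{lem}
\begin{proof}
The $1$-Lipschitz map $z\mapsto|z-y|$ takes $K\cap B(y,s)$ onto $[0,s]$, and the diameters in a countable cover of $[0,s]$ sum to at least $s$. For each $s<\diam(K)$, some $y\in K$ satisfies the hypothesis.
\end{proof}

\subsubsection{Reductions for Theorem \ref{t:A}}
Write $R_n:=A2^{-n}$ and
\[
 D:=\ell(\gamma)-\crd(\gamma).
\]
It is enough to bound the beta sum over an arbitrary finite subfamily $\scF\subseteq\scH$. Let $\scF_n$ be the set of balls in $\scF$ of radius $R_n$. We may assume that
\begin{equation}\label{e:ends}
 \gamma(0),\gamma(1)\notin4Q\qquad\text{for all }Q\in\scF.
\end{equation}
To arrange this, choose a unit vector $v$ with $\gamma(1)-\gamma(0)=\crd(\gamma)v$, and prolong $\gamma$ by the segments $[\gamma(0)-Tv,\gamma(0)]$ and $[\gamma(1),\gamma(1)+Tv]$ with $T$ large. The length and the chord length both grow by $2T$, so $D$ is unchanged, and no beta number decreases. We keep this $\gamma$, its image $\Gamma$, and $\scF$ fixed until the end of Section \ref{s:flat}.

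We will twice use the following telescoping estimate. If numbers $a_n$ lie in $[\crd(\gamma),\ell(\gamma)]$, then for all integers $p\leq q$ and $j\geq1$,
\begin{equation}\label{e:telescope}
 \sum_{n=p}^q(a_{n+j}-a_n)=\sum_{i=0}^{j-1}(a_{q+1+i}-a_{p+i})\leq jD.
\end{equation}

\subsubsection{The division of \texorpdfstring{$\scF$}{F}}
For $Q\in\scF$, set
\[
 b_Q:=\beta_\Gamma(Q)\diam(Q).
\]
Testing with a line through $x_Q$ gives $b_Q\leq\rad(Q)$. By compactness, every line is at distance at least $b_Q$ from some point of $\Gamma\cap Q$.

\begin{defn}[\textit{Almost flat arcs}]
Let $I\subseteq[0,1]$ be an interval. The set $K=\gamma(I)$ is an \textit{almost flat arc} for $Q$ if $K\subseteq2Q$, if $K$ lies within distance $b_Q/4$ of some line, and if
\[
 \diam(K)\geq\diam(2Q)-b_Q/4.
\]
Let $\scA$ be the family of balls in $\scF$ which have an almost flat arc, and let $\scN:=\scF\setminus\scA$.
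\end{defn}

\subsection{Constants}
Let $J$ be the least integer with $2^J>24A$, and put $M:=2^J$. Then $24A<M\leq48A$ and $5\leq J\lesssim\log(2A)$. With these values, Theorem \ref{t:A} is the sum of Propositions \ref{p:nonflat} and \ref{p:flat}.

\section{Non-flat arcs: \texorpdfstring{$\scN$}{N}}\label{s:nonflat}

We first treat the balls which have no almost flat arc.

\begin{prop}\label{p:nonflat}
\[
 \sum_{Q\in\scN}\beta_\Gamma(Q)^2\diam(Q)\lesssim M^2JD.
\]
\end{prop}

\subsection{Straightening the path}

\begin{defn}[\textit{Straightening}]
Let $f$ be a path and let $I=[s,t]$ satisfy $\lambda:=\ell(f,I)>0$. The \textit{excess} of $f$ on $I$ is $e:=\lambda-|f(t)-f(s)|$. The \textit{straightening} of $f$ on $I$ is the map
\[
 \sigma(u):=(1-\theta)f(s)+\theta f(t),\qquad \theta=\theta(u):=\ell(f,[s,u])/\lambda,\qquad u\in I.
\]
\end{defn}

Replacing $f|_I$ by $\sigma$ multiplies the length over each subinterval of $I$ by $1-e/\lambda$. Hence this operation preserves the endpoints of $f$, reduces $\ell(f)$ by $e$, and does not increase the length over any interval.

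\begin{lem}\label{l:straighten}
With this notation, $|f(u)-\sigma(u)|^2\leq\lambda e/2$ for all $u\in I$.
\end{lem}
\begin{proof}
We have $|f(u)-f(s)|\leq\theta\lambda$ and $|f(u)-f(t)|\leq(1-\theta)\lambda$. Expanding the inner product,
\begin{align*}
 |f(u)-\sigma(u)|^2&=(1-\theta)|f(u)-f(s)|^2+\theta|f(u)-f(t)|^2-\theta(1-\theta)|f(t)-f(s)|^2\\
 &\leq\theta(1-\theta)\bigl(\lambda^2-(\lambda-e)^2\bigr)\leq\lambda e/2.\qedhere
\end{align*}
\end{proof}

For each $Q\in\scF$, fix $t_Q$ with $\gamma(t_Q)=x_Q$. By downward induction on $n$, we construct paths $\gamma_n$ which have the same endpoints as $\gamma$ and satisfy
\begin{equation}\label{e:close}
 \|\gamma_n-\gamma\|_\infty\leq6R_n.
\end{equation}
Choose $N$ such that $\scF_n=\varnothing$ for $n>N$, and put $\gamma_n:=\gamma$ for $n>N$.

Now let $n\leq N$ and suppose that $\gamma_{n+J}$ has been constructed. By \eqref{e:close} and the choice of $J$,
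\begin{equation}\label{e:closer}
 \|\gamma_{n+J}-\gamma\|_\infty\leq 2^{-n}/4.
\end{equation}
For $Q\in\scF_n$, \eqref{e:ends} and \eqref{e:closer} show that $\gamma_{n+J}(t_Q)$ is more than $3R_n$ from both endpoints. We may therefore choose a closed interval $I_Q\ni t_Q$ over which $\gamma_{n+J}$ has length exactly $3R_n$ on each side of $t_Q$. Let $e_Q$ and $\sigma_Q$ be the excess and the straightening of $\gamma_{n+J}$ on $I_Q$. Lemma \ref{l:straighten} gives
\begin{equation}\label{e:step}
 |\gamma_{n+J}-\sigma_Q|^2\leq3R_ne_Q\qquad\text{on }I_Q.
\end{equation}

\begin{lem}\label{l:overlap}
The intervals $I_Q$, $Q\in\scF_n$, have the following properties.
\begin{enumerate}[label=(\roman*)]
 \item An interval $I$ with $\ell(\gamma_{n+J},I)\leq6R_n$ meets at most $M$ of them.\label{i:overlap}
 \item They can be divided into $M$ classes, each consisting of pairwise disjoint intervals.\label{i:classes}
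\end{enumerate}
\end{lem}
\begin{proof}
Let $\phi(u):=\ell(\gamma_{n+J},[0,u])$, so that $\phi(I_Q)$ is the interval of length $6R_n$ centered at $\phi(t_Q)$. The centers $x_Q$ are $2^{-n}$-separated. By \eqref{e:closer}, the points $\gamma_{n+J}(t_Q)$ are $2^{-n-1}$-separated, and hence so are the numbers $\phi(t_Q)$.

In \ref{i:overlap}, the numbers $\phi(t_Q)$ with $I_Q\cap I\neq\varnothing$ lie in an interval of length $12R_n$, so there are at most $\lfloor24A\rfloor+1\leq M$ of them. For \ref{i:classes}, list the numbers $\phi(t_Q)$ in increasing order and group them by their position modulo $M$. Two numbers in the same class differ by at least $M2^{-n-1}>6R_n$.
\end{proof}

Choose a class in \ref{i:classes} for which the sum of the $e_Q$ is largest. Define $\gamma_n$ to be $\sigma_Q$ on each interval $I_Q$ of this class and $\gamma_{n+J}$ elsewhere. (If $\scF_n$ is empty, then $\gamma_n=\gamma_{n+J}$.) Since $e_Q\leq6R_n$, \eqref{e:step} gives $\|\gamma_n-\gamma_{n+J}\|_\infty\leq5R_n$. Together with \eqref{e:closer}, this proves \eqref{e:close} and completes the construction.

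\subsection{Bound on the \texorpdfstring{$\scN$}{N} sum}

We measure the distance from the original path to the chord $\sigma_Q$ by
\[
 w_Q:=\max_{I_Q}|\gamma-\sigma_Q|.
\]

\begin{lem}\label{l:sums}
\[
 \sum_{Q\in\scF}e_Q\leq MJD\qquad\text{and}\qquad\sum_{Q\in\scF}\frac{w_Q^2}{\diam(Q)}\leq6M^2JD.
\]
\end{lem}
\begin{proof}
Our choice of class gives
\[
 \sum_{Q\in\scF_n}e_Q\leq M\bigl(\ell(\gamma_{n+J})-\ell(\gamma_n)\bigr).
\]
Since $\crd(\gamma)\leq\ell(\gamma_n)\leq\ell(\gamma)$ for all $n$, the first inequality follows from \eqref{e:telescope}.

For $Q\in\scF_n$ and $j\geq0$, let $e_{Q,j}$ be the sum of $e_P$ over all $P\in\scF_{n+jJ}$ with $I_P\cap I_Q\neq\varnothing$. On $I_Q$ we have the finite expansion
\[
 \gamma-\sigma_Q=(\gamma_{n+J}-\sigma_Q)+\sum_{j\geq1}(\gamma_{n+(j+1)J}-\gamma_{n+jJ}).
\]
The $j$-th term of the sum vanishes outside the intervals $I_P$, $P\in\scF_{n+jJ}$, which were straightened. Applying \eqref{e:step} to every term and using $R_{n+jJ}\leq4^{-j}R_n$, we get
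\[
 w_Q\leq(3R_n)^{1/2}\sum_{j\geq0}2^{-j}e_{Q,j}^{1/2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:w}
 \frac{w_Q^2}{\diam(Q)}\leq3\sum_{j\geq0}2^{-j}e_{Q,j}.
\end{equation}
Straightening does not increase the length over any interval, so each $P\in\scF_{n+jJ}$ satisfies
\[
 \ell(\gamma_{n+J},I_P)\leq\ell(\gamma_{n+(j+1)J},I_P)=6R_{n+jJ}\leq6R_n.
\]
Lemma \ref{l:overlap}\ref{i:overlap} now gives $\sum_{Q\in\scF_n}e_{Q,j}\leq M\sum_{P\in\scF_{n+jJ}}e_P$. Hence the sum of \eqref{e:w} over $Q\in\scF$ is at most $6M\sum_{P\in\scF}e_P\leq6M^2JD$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:nonflat}]
Let $Q\in\scF$ have radius $R$, and suppose that $e_Q\leq2R$ and $w_Q\leq b_Q/24$. We show that $Q\in\scA$. The map $\sigma_Q$ runs monotonically along a segment of length $6R-e_Q\geq4R$ with midpoint $\sigma_Q(t_Q)$. Thus
\[
 I:=\{u\in I_Q : |\sigma_Q(u)-\sigma_Q(t_Q)|\leq2R-2w_Q\}
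\]
is an interval, and $\sigma_Q(I)$ is a segment of length $4R-4w_Q$. Recall that $|\gamma-\sigma_Q|\leq w_Q$ on $I_Q$ and that $\gamma(t_Q)=x_Q$. It follows that $\gamma(I)$ is contained in $2Q$, lies within $w_Q$ of a line, and has diameter at least $4R-6w_Q\geq4R-b_Q/4$. So $\gamma(I)$ is an almost flat arc for $Q$.

Consequently, each $Q\in\scN$ has $e_Q>\diam(Q)$ or $b_Q<24w_Q$. In either case
\[
 \beta_\Gamma(Q)^2\diam(Q)=\frac{b_Q^2}{\diam(Q)}\leq e_Q+24^2\frac{w_Q^2}{\diam(Q)},
\]
and Lemma \ref{l:sums} finishes the proof.
\end{proof}

\section{Almost flat arcs: \texorpdfstring{$\scA$}{A}}\label{s:flat}

This section is independent of the previous one. Its result is the following bound.

\begin{prop}\label{p:flat}
\[
 \sum_{Q\in\scA}\beta_\Gamma(Q)^2\diam(Q)\lesssim AJD.
\]
\end{prop}

\subsection{Merging the sets of a cover}

Put $h(\delta):=\sH^1_\delta(\Gamma)$. This function is non-increasing, and Lemma \ref{l:connected} gives
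\begin{equation}\label{e:h}
 \crd(\gamma)\leq\diam(\Gamma)\leq h(\delta)\leq\sH^1(\Gamma)\leq\ell(\gamma).
\end{equation}
We first show that pieces of $\Gamma$ with more content than diameter force $h$ to drop, and then that every ball of $\scA$ supplies such a piece.

\begin{lem}\label{l:merge}
Let $0<\delta\leq\rho$. Suppose that $V_1,\dots,V_m\subseteq\Gamma$ are at mutual distance greater than $\delta$ and satisfy $\diam(V_i)+2\delta\leq\rho$. Then
\[
 \sum_{i=1}^m\bigl(\sH^1_\delta(V_i)-\rho\bigr)\leq h(\delta)-h(\rho).
\]
\end{lem}
\begin{proof}
Let $\sU$ be a countable cover of $\Gamma$ by sets of diameter at most $\delta$, and let $\sU_i$ consist of the sets which meet $V_i$. The families $\sU_i$ are disjoint, and the diameters in $\sU_i$ sum to at least $\sH^1_\delta(V_i)$. Replace each $\sU_i$ by its union, which has diameter at most $\rho$. The resulting cover shows that
\[
 h(\rho)\leq\sum_{U\in\sU}\diam(U)-\sum_{i=1}^m\sH^1_\delta(V_i)+m\rho.
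\]
Now take the infimum over $\sU$.
\end{proof}

\begin{lem}\label{l:surplus}
If $Q\in\scA$ and $0<\delta<b_Q/4$, then
\[
 \sH^1_\delta(\Gamma\cap2Q)\geq\diam(2Q)+b_Q/4.
\]
\end{lem}
\begin{proof}
Let $K$ be an almost flat arc for $Q$, lying within $b_Q/4$ of the line $L$. Choose $y\in\Gamma\cap Q$ with $\dist(y,L)\geq b_Q$. The ball $B(y,b_Q/2)$ is contained in $2Q$ and is at distance at least $b_Q/4>\delta$ from $K$. By Lemma \ref{l:connected},
\[
 \sH^1_\delta(\Gamma\cap2Q)\geq\sH^1_\delta(K)+\sH^1_\delta\bigl(\Gamma\cap B(y,b_Q/2)\bigr)\geq\diam(2Q)-\frac{b_Q}4+\frac{b_Q}2.\qedhere
\]
\end{proof}

\subsection{Bound on the \texorpdfstring{$\scA$}{A} sum}

For $n\in\Z$ and $k\geq0$, define
\begin{align*}
 \scA_{n,k}&:=\{Q\in\scA\cap\scF_n : 2^{-k-1}R_n<b_Q\leq2^{-k}R_n\},\\
 \Delta_{n,k}&:=h(2^{-n-k-5})-h(2^{-n+J})\geq0.
\end{align*}
In infinite dimensions, the balls of $\scA_{n,k}$ can overlap arbitrarily many times. We therefore apply Lemma \ref{l:merge} twice, first to count a separated subfamily and then to count the balls clustered around it.

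\begin{lem}\label{l:count}
For all $n$ and $k$, we have $2^{-n}\,\#\scA_{n,k}\lesssim2^k\Delta_{n,k}$.
\end{lem}
\begin{proof}
Write $r:=2^{-n}$, $R:=R_n\geq r$, and $\delta:=2^{-k-5}r$. Since $11R\leq2^Jr$, we have $h(\delta)-h(\rho)\leq\Delta_{n,k}$ whenever $\rho\leq11R$. Let $X$ be the set of centers of the balls in $\scA_{n,k}$, and let $Y\subseteq X$ be a maximal subset whose points are at mutual distance greater than $5R$.

The sets $\Gamma\cap B(y,2R)$, $y\in Y$, are at mutual distance greater than $\delta$. By Lemma \ref{l:surplus}, each has $\sH^1_\delta$-content at least $4R+2^{-k-3}R$. Lemma \ref{l:merge} with $\rho=4R+2\delta\leq4R+2^{-k-4}R$ gives
\begin{equation}\label{e:Y}
 2^{-k-4}R\,\#Y\leq\Delta_{n,k}.
\end{equation}

By maximality of $Y$, we can partition $X$ into sets $X(y)\subseteq B(y,5R)$, $y\in Y$. Put
\[
 V_y:=\bigcup_{x\in X(y)}\Gamma\cap B(x,r/3).
\]
The sets $\Gamma\cap B(x,r/3)$, $x\in X$, are at mutual distance at least $r/3>\delta$. Each has content at least $r/3$ by Lemma \ref{l:connected} and \eqref{e:ends}. Hence the sets $V_y$ are at mutual distance greater than $\delta$, and $\sH^1_\delta(V_y)\geq\frac r3\#X(y)$. Also $\diam(V_y)+2\delta\leq10R+\frac23r+2\delta\leq11R$. Lemma \ref{l:merge} with $\rho=11R$, followed by \eqref{e:Y}, gives
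\[
 \frac r3\,\#X\leq\Delta_{n,k}+11R\,\#Y\leq\bigl(1+11\cdot2^{k+4}\bigr)\Delta_{n,k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:flat}]
Every $Q\in\scA$ with $b_Q>0$ lies in some $\scA_{n,k}$, and then $\beta_\Gamma(Q)^2\diam(Q)\leq4^{-k}A2^{-n}$. By \eqref{e:h} and \eqref{e:telescope}, $\sum_n\Delta_{n,k}\leq(J+k+5)D$. Lemma \ref{l:count} therefore yields
\[
 \sum_{Q\in\scA}\beta_\Gamma(Q)^2\diam(Q)\lesssim A\sum_{k\geq0}2^{-k}\sum_{n}\Delta_{n,k}\leq AD\sum_{k\geq0}2^{-k}(J+k+5)\lesssim AJD.\qedhere
\]
\end{proof}

Together with Proposition \ref{p:nonflat}, this proves Theorem \ref{t:A}.

\section{Theorem \ref{t:B} and Corollary \ref{c:C}}\label{s:B}

We begin with the version of Theorem \ref{t:B} in which the diameter takes the place of the chord length. It holds for all compact sets.

\begin{prop}\label{p:lower}
Let $\Sigma\subseteq H$ be compact. If $\scH$ is a multiresolution family for $\Sigma$ with $A\geq5$ and $2^{-n_0}\geq\frac14\diam(\Sigma)$, then
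\[
 \sH^1(\Sigma)\leq\diam(\Sigma)+160A\sum_{Q\in\scH}\beta_\Sigma(Q)^2\diam(Q).
\]
\end{prop}
\begin{proof}
After discarding large balls, we may assume that $n_0$ is finite. Fix $n\geq n_0$, and write $r:=2^{-n}$ and $Q_x:=B(x,Ar)$. We will prove that
\begin{equation}\label{e:onescale}
 \sH^1_{2r}(\Sigma)\leq\sH^1_{4r}(\Sigma)+160A\sum_{x\in X_n}\beta_\Sigma(Q_x)^2\diam(Q_x).
\end{equation}
The proposition follows by iteration, since $\sH^1_{4r}(\Sigma)\leq\diam(\Sigma)$ when $n=n_0$.

For each $x\in X_n$, take any number $w_x>\beta_\Sigma(Q_x)\diam(Q_x)$ and a line $L_x$ such that $\Sigma\cap Q_x$ lies within $w_x$ of $L_x$. Call $x$ \textit{flat} if $w_x\leq r/2$. If $x$ is not flat, then
\begin{equation}\label{e:nonflat}
 \sH^1_{2r}(B(x,r))\leq2r\leq8w_x^2/r.
\end{equation}
If $x$ is flat, $U\subseteq\Sigma\cap Q_x$, and $a\geq\max(\diam(U),r)$, then
\begin{equation}\label{e:slice}
 \sH^1_{2r}(U)\leq(1+8w_x^2/r^2)\,a.
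\end{equation}
Indeed, the orthogonal projection of $U$ onto $L_x$ lies in a segment of length $a$. Cut this segment into $\lceil a/r\rceil$ pieces of equal length $c\in[r/2,r]$. The part of $U$ over each piece has diameter at most $(c^2+4w_x^2)^{1/2}$, which is bounded both by $2r$ and by $(1+8w_x^2/r^2)c$.

Let $\Sigma'$ be the part of $\Sigma$ covered by the balls $B(x,r)$ with $x$ flat. Let $\sU$ be a countable cover of $\Sigma'$ by subsets of $\Sigma'$ of diameter at most $4r$. Assign each $U\in\sU$ with $\diam(U)>2r$ to one flat point $x$ for which $U\cap B(x,r)\neq\varnothing$. Let $W_x$ be the union of the sets assigned to $x$, and let $s_x$ be the sum of their diameters. Then $W_x\subseteq\Sigma\cap B(x,5r)\subseteq \Sigma\cap Q_x$. We can apply \eqref{e:slice} either to each assigned set $U$ with $a=\diam(U)$, or to $W_x$ with $a=10r$. Taking the better of the two bounds,
\[
 \sH^1_{2r}(W_x)\leq(1+8w_x^2/r^2)\min(s_x,10r)\leq s_x+80w_x^2/r.
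\]
The set $\Sigma$ is covered by the sets $W_x$, the members of $\sU$ of diameter at most $2r$, and the balls in \eqref{e:nonflat}. Hence
\[
 \sH^1_{2r}(\Sigma)\leq\sum_{U\in\sU}\diam(U)+\frac{80}r\sum_{x\in X_n}w_x^2.
\]
The infimum of the first sum over $\sU$ is $\sH^1_{4r}(\Sigma')\leq\sH^1_{4r}(\Sigma)$. Letting $w_x\downarrow\beta_\Sigma(Q_x)\diam(Q_x)$ and using $\diam(Q_x)=2Ar$, we obtain \eqref{e:onescale}.
\end{proof}

The passage from the diameter to the chord length needs only the triangle inequality.

\begin{proof}[Proof of Theorem \ref{t:B}]
Let $\gamma$ be an injective path with image $\Gamma$. Choose $s\leq t$ with $|\gamma(t)-\gamma(s)|=\diam(\Gamma)$, and put $a:=\ell(\gamma,[0,s])+\ell(\gamma,[t,1])$. Then $\diam(\Gamma)\leq\crd(\Gamma)+a$ and $\ell(\Gamma)\geq\diam(\Gamma)+a$. Therefore
\[
 \ell(\Gamma)-\crd(\Gamma)\leq\ell(\Gamma)-\diam(\Gamma)+a\leq2\bigl(\ell(\Gamma)-\diam(\Gamma)\bigr).
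\]
Since $\ell(\Gamma)=\sH^1(\Gamma)$, the theorem follows from Proposition \ref{p:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:C}]
The reverse inequality is Proposition \ref{p:lower}. For the first inequality, we may assume that $0<\sH^1(\Sigma)<\infty$. By Theorem \ref{t:A}, it is enough to find a path $\gamma$ with image $\Sigma$ such that
\begin{equation}\label{e:tour}
 \ell(\gamma)-\crd(\gamma)\leq2\bigl(\sH^1(\Sigma)-\diam(\Sigma)\bigr).
\end{equation}
We use the usual traversal of a tree. A compact connected metric space of finite $\sH^1$ measure is a Lipschitz image of $[0,1]$ (see \cite[Theorem 4.4]{AO17}), so any two distinct points of $\Sigma$ are joined by a Jordan arc in $\Sigma$. Choose $p,q\in\Sigma$ with $|p-q|=\diam(\Sigma)$. Let $f_0$ be an injective path in $\Sigma$ from $p$ to $q$, with image $T_0$, and let $z_1,z_2,\dots$ be dense in $\Sigma$.

Suppose that $f_{j-1}$ has been defined and has image $T_{j-1}$. If $z_j\in T_{j-1}$, put $f_j:=f_{j-1}$. Otherwise, follow a Jordan arc in $\Sigma$ from $z_j$ to $p$ until it first meets $T_{j-1}$, and form $f_j$ by inserting into $f_{j-1}$ a round trip along this subarc. By induction,
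\[
 \ell(f_j)=2\sH^1(T_j)-\sH^1(T_0)\leq2\sH^1(\Sigma)-\diam(\Sigma).
\]
Parameterize each $f_j$ at constant speed. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a path $\gamma$ in $\Sigma$ from $p$ to $q$ which obeys the same length bound. Its image is closed and contains every $z_j$, so it equals $\Sigma$. Since $\crd(\gamma)=\diam(\Sigma)$, this proves \eqref{e:tour}.
\end{proof}

\end{document}
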